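\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\theoremstyle{remark}
\newtheorem*{notat}{Notation}

\DeclareMathOperator{\graph}{graph}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\MM}{\mathcal M}
\newcommand{\KK}{\mathcal K}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Weierstrass-type functions with non-resonant frequencies]{On the dimension of graphs of Weierstrass-type functions with non-resonant frequencies and arbitrary amplitudes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Hausdorff, lower box and upper box dimension of the graph of $f(x)=\sum_{n=1}^\infty a_n\,g(b_nx+\theta_n)$, with $g$ periodic and non-constant, for all absolutely summable real $a_n$ and all phases $\theta_n$, in two cases. In the first, $b_{n+1}/b_n\to\infty$ and $g$ is H\"older continuous with every exponent below $1$; here we also find the dimension of level sets. In the second, $g$ is $C^2$ and the frequencies only satisfy a non-resonance condition, which holds for instance when $b_{n+1}/b_n$ has a transcendental limit.
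\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the graphs of the sums
\begin{equation}\label{eq:f}
f(x)=\sum_{n=1}^\infty a_n\,g(b_nx+\theta_n),\qquad x\in\R,
\end{equation}
where $g:\R\to\R$ is periodic and non-constant, $0<b_1<b_2<\cdots$, and $a_n,\theta_n\in\R$ with $\sum|a_n|<\infty$.

For geometric sequences $b_n=b^n$, $a_n=\lambda^n$ with $1/b<\lambda<1$, the expected Hausdorff dimension of the graph is $2+\log\lambda/\log b$. Mauldin and Williams \cite{MW} obtained this value up to an error $O(1/\log b)$, and Hunt \cite{Hu} obtained it for analytic $g$ and random phases. For integer $b$ and zero phases, the cosine was treated in \cite{BBR,S}, analytic $g$ in \cite{RS}, and $C^r$ functions, $r>1$, in \cite{LPTX}. Recently, Iuzhakov (as reported in \cite{L}) settled the cosine with any real $b$ and any phases. Liu \cite{L} proved the formula for real $b$, analytic $g$ and zero phases, unless $f$ is analytic. For transcendental $b$, his Theorems~3.1 and~4.1 cover every non-constant $C^2$ function $g$.

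The study of the case $b_{n+1}/b_n\to\infty$ began with Besicovitch and Ursell \cite{BU} and was continued in \cite{W,C}. The most general formula we know is due to Bara\'nski \cite{B}. He assumed that $a_n>0$, that $a_{n+1}/a_n\to0$, and that $g$ is Lipschitz on $\R$ and bi-Lipschitz on some interval. With $d_n=a_1b_1+\cdots+a_nb_n$, he proved
\begin{equation}\label{eq:old}
\begin{aligned}
\dim_H(\graph f)=\underline{\dim}_B(\graph f)&=1+\liminf_{n\to\infty}\frac{\log^+d_n}{\log(b_{n+1}d_n/d_{n+1})},\\
\overline{\dim}_B(\graph f)&=1+\limsup_{n\to\infty}\frac{\log^+d_n}{\log b_n}.
\end{aligned}
\end{equation}
Assouad-type dimensions of such graphs were studied by Xiong and Luo \cite{XL}.

We remove the assumptions on the amplitudes and the bi-Lipschitz assumption. We also show that, for smooth $g$, rapid growth of the frequencies can be replaced by a much weaker arithmetic condition. Call the sequence $b_n$ \emph{non-resonant} if
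\[
\liminf_{n\to\infty}\frac{|k_0b_n+k_1b_{n+1}+\cdots+k_mb_{n+m}|}{b_n}>0
\]
for every $m\ge0$ and all integers $k_0,\ldots,k_m$, not all zero. This holds whenever $b_{n+1}/b_n$ tends to infinity or to a transcendental number.

\begin{thm}\label{thm:main}
Let $f$ be of the form \eqref{eq:f}, and assume one of the following conditions.
\begin{itemize}
\item[\rm(A)] $b_{n+1}/b_n\to\infty$, and $g$ is H\"older continuous with every exponent smaller than $1$.
\item[\rm(B)] The sequence $b_n$ is non-resonant, $g$ is Lipschitz, and on some interval $g$ is $C^2$ and not affine.
\end{itemize}
Then for every non-trivial compact interval $I$,
\begin{align*}
\dim_H(\graph f|_I)=\underline{\dim}_B(\graph f|_I)&=H:=1+\liminf_{n\to\infty}\frac{\log D_n}{\log(b_{n+1}D_n/D_{n+1})},\\
\overline{\dim}_B(\graph f|_I)&=B:=1+\limsup_{n\to\infty}\frac{\log D_n}{\log b_n},
\end{align*}
where
\[
D_n=1+\sum_{i\le n}|a_i|b_i+b_n\sum_{i>n}|a_i|.
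\]
\end{thm}

In case (A) we obtain the lower bounds from a statement about every level set.

\begin{thm}\label{thm:level}
Assume {\rm(A)} and let $\varphi:\R\to\R$ be Lipschitz. For every $y$ with $\min_I(f-\varphi)<y<\max_I(f-\varphi)$,
\[
\dim_H\{x\in I:f(x)-\varphi(x)=y\}\ge H-1.
\]
Equality holds for Lebesgue almost every such $y$.
\end{thm}

\begin{rem}
Under the assumptions of \cite{B}, $D_n$ is comparable with $\max(1,d_n)$, so (A) contains \eqref{eq:old}. In general the tail term in $D_n$ cannot be omitted. Let $b_n=n!$, $n_1=2$, $n_{k+1}=n_k+(n_k^2)!$, $a_1=a_2=1$, and $a_n=2^{-k}/(n_k^2)!$ for $n_k<n\le n_{k+1}$. For $n=n_k^2$ we have $d_{n+1}=O(n_k!)$, so the first expression in \eqref{eq:old} equals $1$. However, $\sum_{i>n}a_i\ge2^{-n}$, so the Hausdorff dimension is $2$ by Corollary~\ref{cor:two} below.
\end{rem}

\begin{rem}
No fixed H\"older exponent $\beta<1$ suffices in (A). Take $\beta<\alpha<1$, $b_n=n!$, $\theta_n=0$, $a_1=1$ and $a_n=cb_n^{-\alpha}$ for $n\ge2$. For small $c>0$, the operator $\mathcal Ah=\sum_{n\ge2}a_nh(b_n\,\cdot)$ has norm less than $1$ on the space of $1$-periodic $\beta$-H\"older functions. For $g=(1+\mathcal A)^{-1}\cos(2\pi\,\cdot)$ we get $f(x)=\cos2\pi x$, while $H=2-\alpha$.
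\end{rem}

\begin{rem}
Some arithmetic condition is necessary in (B), as the standard telescoping example shows. If $p>q$ are positive integers and $g(x)=\cos2\pi qx-\lambda\cos2\pi px$, then $\sum\lambda^ng((p/q)^nx)$ is analytic. Theorem~\ref{thm:main} contains the dimension formula of \cite{L} for transcendental bases, but not for algebraic ones. We do not know whether (B) can be extended to all Lipschitz $g$.
\end{rem}

Here are three consequences of Theorem~\ref{thm:main}.

\begin{cor}
Let $g$ be a non-constant periodic $C^2$ function. Suppose that $b_{n+1}/b_n\to b$ with $b$ transcendental, $\sum|a_n|<\infty$ and $|a_n|^{1/n}\to\lambda\in[1/b,1]$. Then, for all phases, the Hausdorff and box dimensions of $\graph f|_I$ equal $2+\log\lambda/\log b$.
\end{cor}
\begin{proof}
Here $\log b_n=n\log b+o(n)$ and $\log D_n=n\log(\lambda b)+o(n)$.
\end{proof}

\begin{cor}
Assume {\rm(A)} or {\rm(B)}, and let $|a_n|=b_n^{-\alpha}$ with $0<\alpha<1$. Then $B=2-\alpha$ and
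\[
H=1+\frac{1-\alpha}{1-\alpha+\alpha\limsup_{n\to\infty}\log b_{n+1}/\log b_n}.
\]
\end{cor}
\begin{proof}
By \eqref{eq:q} below, $D_n$ is comparable with $b_n^{1-\alpha}$.
\end{proof}

\begin{cor}\label{cor:two}
Assume {\rm(A)} or {\rm(B)}. The graph of $f$ has Hausdorff dimension $2$ if and only if, for every $c>0$, we have $\sum_{i>n}|a_i|\ge b_n^{-c}$ for all large $n$.
\end{cor}
\begin{proof}
By Lemma~\ref{lem:formula}, $H=2$ means that the function $\omega$ in \eqref{eq:omega} satisfies $\omega(r)=r^{o(1)}$. If the condition holds, then $\omega(r)\ge b_n^{-c}\ge r^c$ on $[1/b_{n+1},1/b_n]$ for large $n$. If it fails for some $c$, then $\omega(b_n^{-2})=O(b_n^{-1}+b_n^{-c})$ along a subsequence.
\end{proof}

Sections~\ref{sec:prelim} and~\ref{sec:lem} contain preliminaries and lemmas, and Section~\ref{sec:BD} the upper bounds. The lower bounds are proved in Section~\ref{sec:level} for case (A) and in Section~\ref{sec:HD} for case (B).

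Several ingredients have earlier sources. Correcting the partial sums of a lacunary series towards a prescribed value, as in Section~\ref{sec:level}, is a classical device; see \cite{KWW}. Varying the phases goes back to \cite{Hu}. Lemmas~\ref{lem:one} and~\ref{lem:run} are versions, uniform in the amplitudes and the location, of the argument in \cite[Sections~3--4]{L}, where one phase is varied on an arc on which $g''\ne0$. The measures in Lemma~\ref{lem:diffuse} are martingale analogues of Riesz products, and the summation over scales is in the spirit of \cite{HS}.

\section{Preliminaries}\label{sec:prelim}

We write $\dim_H$ for the Hausdorff dimension. If $N(r)$ is the least number of squares of side $r$ covering a bounded planar set, then its box dimensions $\underline{\dim}_B$ and $\overline{\dim}_B$ are the lower and upper limits of $\log N(r)/\log(1/r)$ as $r\to0^+$. Squares have sides parallel to the axes. We use the inequality $\dim_H\le\underline{\dim}_B$ and two standard facts, the mass distribution principle and Marstrand's slicing theorem \cite[Chapters~4 and~7]{F}.

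\begin{lem}\label{lem:mass}
If a Borel set $A\subset\R^d$ carries a probability measure giving mass at most $Cr^s$ to every cube of small side $r$, then $\dim_HA\ge s$.
\end{lem}

\begin{lem}\label{lem:slice}
If $A\subset\R^2$ is Borel, then $\dim_H\{x:(x,y)\in A\}\le\max(0,\dim_HA-1)$ for Lebesgue almost every $y$.
\end{lem}

\begin{notat}
Lebesgue measure is denoted by $|\cdot|$, and the mean of a function $\psi$ over an interval $J$ by $\langle\psi\rangle_J$. We fix $\eps\in(0,1/10)$ and put $\gamma=1-\eps$. The letters $C,c$ denote positive constants, which may change from line to line. They may depend on the data in \eqref{eq:f} and on $I,\varphi,\eps$, but not on scales or indices.
\end{notat}

\section{Lemmas}\label{sec:lem}

Multiplying all $b_n$ by a constant does not change $H$ or $B$ (see Lemma~\ref{lem:formula}), so we assume that $g$ has period $1$. We put $g_n(x)=\pm g(b_nx+\theta_n)$, absorbing the sign of $a_n$, so that from now on $f=\sum a_ng_n$ with $a_n\ge0$. Non-resonance with $(k_0,k_1)=(-1,1)$ shows that, in both cases, there is $q>1$ with
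\begin{equation}\label{eq:q}
b_{n+1}\ge qb_n\qquad\text{for all }n.
\end{equation}
Define
\begin{equation}\label{eq:omega}
\omega(r)=r+\sum_na_n\min(1,b_nr),\qquad w(r)=r^\gamma+\sum_na_n\min(1,b_nr)^\gamma.
\end{equation}
Both functions are continuous, strictly increasing and tend to $0$ at $0$. The quotients $\omega(r)/r$ and $w(r)/r$ are non-increasing. Comparing term by term, we get
\begin{equation}\label{eq:compare}
r\le\omega(r)\le w(r)\le Cr^{-\eps}\omega(r)\qquad(0<r\le1).
\end{equation}

In the rest of this section we assume (B). Replacing $g$ by $cg+c'$ changes $f$ by an affine map, so we may suppose that $g$ has mean zero and Lipschitz constant at most $1$. Then $|g|\le1/2$ and
\begin{equation}\label{eq:mod}
|f(x)-f(x')|\le w(|x-x'|).
\end{equation}
Cutting an interval $J$ into full periods of $g_n$ and a remainder, we obtain, whatever the phases,
\begin{equation}\label{eq:corr}
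|\langle g_n\rangle_J|\le\frac1{b_n|J|},\qquad
|\langle g_ig_n\rangle_J|\le\frac{b_i}{b_n}+\frac1{b_n|J|}\quad(i\le n).
\end{equation}

\begin{lem}\label{lem:equi}
For all $m,\Lambda,\eta>0$ there is $R$ with the following property. Let $R\le n_1<\cdots<n_s$ with $s\le m$, let $|J|\ge R/b_{n_1}$, and let $\Phi:(\R/\Z)^s\to[-1,1]$ be $\Lambda$-Lipschitz. Then
\[
\Bigl|\bigl\langle\Phi(b_{n_1}x+\theta_{n_1},\ldots,b_{n_s}x+\theta_{n_s})\bigr\rangle_J-\int\Phi\Bigr|\le\eta.
\]
\end{lem}
\begin{proof}
The function $\Phi$ is uniformly within $\eta/2$ of a Fej\'er mean whose degree depends only on $m,\Lambda,\eta$ and whose coefficients are bounded by $1$. So it suffices to show that, for each non-zero $k\in\Z^s$, the ratio $|\sum k_ib_{n_i}|/b_{n_1}$ is bounded away from zero when $n_1$ is large. We may assume that all $k_i$ are non-zero.

Suppose that the ratio tends to $0$ along a sequence of tuples with $n_1\to\infty$. Pass to a subsequence on which each difference $n_{i+1}-n_i$ is constant or tends to infinity. Let $j$ be the least index for which $n_s-n_j$ is constant. Non-resonance gives $|\sum_{i\ge j}k_ib_{n_i}|\ge cb_{n_j}$, while the other terms are $o(b_{n_j})$ by \eqref{eq:q}. This is a contradiction.
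\end{proof}

Choose an interval $\Theta$ and $c_0\in(0,1)$ such that the $2c_0$-neighbourhood of $\Theta$ is shorter than $1$, and $g$ is $C^2$ with $|g''|\ge c_0$ on it. Let
\[
E_n=\{x:b_nx+\theta_n\in\Theta+\Z\}.
\]
For $\kappa\in(0,1)$, call an index $n$ \emph{$\kappa$-active} if $a_n\ge\kappa w(1/b_n)$.

\begin{lem}\label{lem:one}
For all $\kappa,\delta\in(0,1)$ there is $R\ge1$ such that, if $n\ge R$ is $\kappa$-active, $|J|\ge R/b_n$ and $0<|\sigma|\le c_0$, then
\[
\bigl|\{x\in J\cap E_n:|f(x+\sigma/b_n)-f(x)|\le\delta a_n\}\bigr|\le\frac{10\,\delta}{c_0|\sigma|}\,|J|.
\]
\end{lem}
\begin{proof}
The increment equals $\sum_ia_i\tilde g_i(x)$, where $\tilde g_i(x)=g_i(x+\sigma/b_n)-g_i(x)$. Take a small $\eta=\eta(\kappa,\delta)>0$, let $R\ge1/\eta$, and split the indices into three classes.

The first class consists of the $i$ with $b_i<\eta b_n$. It contributes at most
\[
\sum_{b_i<\eta b_n}a_ib_i/b_n\le\eta^\eps w(1/b_n)\le\eta^\eps a_n/\kappa\le\delta a_n.
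\]
The sum of $a_i$ over all other indices is at most $w(1/b_n)/\eta\le a_n/(\kappa\eta)$.

The second class consists of the other indices with $a_i\le\eta^2a_n$. On it, $\sum a_i^2\le\eta a_n^2/\kappa$, and $|\langle\tilde g_i\tilde g_j\rangle_J|\le8q^{-|i-j|}$ by \eqref{eq:corr}. So its contribution has mean square at most $C\eta a_n^2/\kappa$ on $J$. For small $\eta$, this contribution is at most $\delta a_n$ in modulus outside a set of measure $\delta|J|$.

The third class contains $n$ and has at most $1/(\kappa\eta^3)$ elements. It contributes $a_n\Psi(z)$, where $z_i=b_ix+\theta_i$ and
\[
\Psi(z)=\sum_i\pm\frac{a_i}{a_n}\bigl(g(z_i+\sigma b_i/b_n)-g(z_i)\bigr).
\]
The Lipschitz constant of $\Psi$ is at most $2/(\kappa\eta)$. Let $\Theta'$ be the $c_0$-neighbourhood of $\Theta$. Choose $\Phi$ between the indicators of $\{z_n\in\Theta,\ |\Psi|\le3\delta\}$ and $\{z_n\in\Theta',\ |\Psi|\le4\delta\}$, with Lipschitz constant bounded in terms of $\kappa,\delta,c_0$. For $z_n\in\Theta'$ we have
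\[
|\partial\Psi/\partial z_n|=|g'(z_n+\sigma)-g'(z_n)|\ge c_0|\sigma|,
\]
so $\int\Phi\le8\delta/(c_0|\sigma|)$. All frequencies in this class are at least $\eta b_n$. Hence, for large $R$, Lemma~\ref{lem:equi} shows that the mean of $\Phi$ along $J$ is at most $\int\Phi+\delta$. Adding the exceptional set from the second class completes the proof.
\end{proof}

\begin{lem}\label{lem:osc}
For every $\kappa\in(0,1)$ there are $c_*>0$ and $R_*>1$ such that $|f(J)|\ge c_*w(1/b_n)$ for every large $\kappa$-active $n$ and every interval $J$ of length $R_*/b_n$.
\end{lem}
\begin{proof}
Use Lemma~\ref{lem:one} with $\sigma=c_0$ and $\delta=c_0^2|\Theta|/40$, and put $R_*=R+1$. Let $J'$ be the initial part of $J$ of length $R/b_n$. Then $|J'\cap E_n|\ge|\Theta||J'|/2$, while the set in Lemma~\ref{lem:one} for $J'$ has measure at most $|\Theta||J'|/4$. Hence $|f(J)|\ge\delta a_n\ge\delta\kappa w(1/b_n)$.
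\end{proof}

\section{Box dimension}\label{sec:BD}

Let $N(r)$ be the least number of squares of side $r$ covering $\graph f|_I$.

\begin{prop}\label{prop:upper}
Under {\rm(A)} or {\rm(B)}, $\underline{\dim}_B(\graph f|_I)\le H$ and $\overline{\dim}_B(\graph f|_I)\le B$.
\end{prop}
\begin{proof}
Since $g$ is bounded and $\gamma$-H\"older, $|f(x)-f(x')|\le Cw(|x-x'|)$. By \eqref{eq:compare},
\[
N(r)\le Cr^{-2}w(r)\le Cr^{-2-\eps}\omega(r).
\]
As $\eps$ is arbitrary, the next lemma gives the result.
\end{proof}

\begin{lem}\label{lem:formula}
We have
\[
H=2-\limsup_{r\to0^+}\frac{\log\omega(r)}{\log r},\qquad B=2-\liminf_{r\to0^+}\frac{\log\omega(r)}{\log r}.
\]
\end{lem}
\begin{proof}
Note that $D_n=b_n\omega(1/b_n)$. Thus $D_n\ge1$ is non-decreasing, $D_n/b_n$ decreases to $0$, and $\rho_n=D_{n+1}/(b_{n+1}D_n)$ belongs to $[1/b_{n+1},1/b_n]$. On this interval put
\[
X(r)=\max\Bigl(D_n,\frac{D_{n+1}}{b_{n+1}r}\Bigr).
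\]
The monotonicity of $\omega(r)$ and $\omega(r)/r$ gives $\omega(r)/r\ge X(r)$. Splitting the sum defining $\omega$ after the $n$th term gives $\omega(r)/r\le2X(r)$. Hence
\[
2-\frac{\log\omega(r)}{\log r}=1+\frac{\log X(r)}{\log(1/r)}+o(1).
\]
For $r\le\rho_n$ the last quotient equals $1-\log(b_{n+1}/D_{n+1})/\log(1/r)$, which is non-increasing in $r$ when $n$ is large. For $r\ge\rho_n$ it equals $\log D_n/\log(1/r)$, which is non-decreasing. So its minimum is $\log D_n/\log(1/\rho_n)$, and its maximum is the larger of $\log D_n/\log b_n$ and $\log D_{n+1}/\log b_{n+1}$.
\end{proof}

\section{Level sets}\label{sec:level}

In this section we assume (A) and normalize $g$ so that $\max g=1$ and $\min g=-1$.

\begin{prop}\label{prop:level}
Let $\varphi$ be Lipschitz and let $Y$ be a compact subset of the interior of $(f-\varphi)(I)$. For every $y\in Y$, the set $\{x\in I:f(x)-\varphi(x)=y\}$ carries a probability measure $\mu_y$ such that
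\[
\mu_y(U)\le Cr^{1-3\eps}/\omega(r)
\]
for all intervals $U$ of small length $r$, uniformly in $y\in Y$.
\end{prop}
\begin{proof}
If $a_nb_n^\gamma$ is bounded, then $\omega(r)\le Cr^\gamma$ by \eqref{eq:q}, and a point mass will do. Otherwise, let $n_1<n_2<\cdots$ be the indices at which $a_nb_n^\gamma$ exceeds all its earlier values. Put
\[
A_j=a_{n_j},\qquad B_j=b_{n_j},\qquad S_j=\sum_{i>j}A_i,\qquad G_j=\sum_{i<n_{j+1}}a_ig_i-\varphi-y.
\]
We consider only large $j$, so that $A_jB_j^\gamma\ge1$ and $B_{j+1}\ge2B_j$. By definition,
\begin{equation}\label{eq:record}
a_i\le A_j(B_j/b_i)^\gamma\le A_{j+1}(B_{j+1}/b_i)^\gamma\qquad(i<n_{j+1}).
\end{equation}
Since $b_{n+1}/b_n\to\infty$, this implies
\begin{equation}\label{eq:minor}
\sum_{n_j<i<n_{j+1}}a_i\le A_j/10.
\end{equation}

Fix $\beta\in(\gamma,1)$, and let $V_j(r)$ be the supremum of the oscillations of $G_j$ on intervals of length $r\le1$. By \eqref{eq:q}, $\sum_ib_i^{-\gamma}\min(1,b_ir)^\beta\le Cr^\gamma$. As $g$ is $\beta$-H\"older, \eqref{eq:record} and \eqref{eq:minor} give
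\begin{equation}\label{eq:V}
V_j(r)\le CA_j(B_jr)^\gamma,\qquad\omega(r)\le CA_j(B_jr)^\gamma+2S_j.
\end{equation}
In particular $V_j(1/B_{j+1})=o(A_j)$. The second inequality in \eqref{eq:record} also gives
\[
V_j(1/B_{j+1})\le\frac C{B_{j+1}}+CA_{j+1}\sum_{i<n_{j+1}}(b_i/B_{j+1})^{\beta-\gamma}=o(A_{j+1}).
\]
Define
\[
m_j=\frac{A_jS_j}{S_{j-1}},\qquad\ell_j=\frac1{B_j}\Bigl(\frac{S_j}{S_{j-1}}\Bigr)^{1/\gamma},\qquad M_j=\lceil c_1\ell_jB_{j+1}\rceil,
\]
where $c_1\in(0,1/2)$ is small. Then $\frac12\min(A_j,A_{j+1})\le m_j\le\min(A_j,S_j)$ and $A_j(B_j\ell_j)^\gamma=m_j$. Therefore $M_j/B_{j+1}\le c_1\ell_j+1/B_{j+1}\le1/B_j$ and
\begin{equation}\label{eq:slack}
V_j(M_j/B_{j+1})\le Cc_1^\gamma m_j+o(m_j)\le m_j/10.
\end{equation}

We now construct random points $x_j$, $j\ge j_0$, with
\begin{equation}\label{eq:inv}
|G_j(x_j)|\le\tau_j:=S_j/2-m_j/10.
\end{equation}
Choose interior points $x_-,x_+$ of $I$ at which $f-\varphi$ is less than $\min Y$ and greater than $\max Y$, respectively. For a large $j_0$ independent of $y$, the function $G_{j_0}$ has a zero $x_{j_0}$ between them.

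Given $x_j$, cut $[x_j,x_j+M_j/B_{j+1}]$ into $M_j$ intervals of length $1/B_{j+1}$ and choose one of them, $P$, uniformly at random. On $P$ we have $|G_j|\le S_j/2$ by \eqref{eq:slack}, and $g_{n_{j+1}}$ takes both values $\pm1$. By \eqref{eq:minor},
\[
\min_PG_{j+1}\le\frac{S_j}2-\frac9{10}A_{j+1}=\frac{S_{j+1}}2-\frac25A_{j+1}\le\tau_{j+1},
\]
and likewise $\max_PG_{j+1}\ge-\tau_{j+1}$. As $\tau_{j+1}>0$, continuity gives a point $x_{j+1}\in P$ satisfying \eqref{eq:inv}. The limit $x=\lim x_j$ satisfies $0\le x-x_j\le2/B_j$ and $f(x)-\varphi(x)=y$. It lies in $I$ if $j_0$ is large. Let $\mu_y$ be its distribution.

Let $p_j$ be the supremum of $\PP(x_j\in U)$ over intervals of length $1/B_j$. If $|U|\le3/B_j$, the event $x_{j+1}\in U$ confines $x_j$ to an interval of length $4/B_j$ and requires $P$ to meet $U$. So
\begin{equation}\label{eq:prob}
\PP(x_{j+1}\in U)\le4p_j\,\frac{|U|B_{j+1}+2}{M_j}.
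\end{equation}
Hence $p_{j+1}\le12p_j/(c_1\ell_jB_{j+1})$. The product telescopes and gives $p_j\le C^jB_j^{-1}S_{j-1}^{-1/\gamma}$.

Let $|U|=r$ be small, and choose $j$ with $\ell_{j+1}\le r<\ell_j$. Applying \eqref{eq:prob} to $U$ extended to the left by $2/B_{j+1}$, we obtain
\[
\mu_y(U)\le C^j\,(r+1/B_{j+1})\,S_j^{-1/\gamma}.
\]
Next, use \eqref{eq:V} for both $j$ and $j+1$, together with $S_{j+1}=S_j(B_{j+1}\ell_{j+1})^\gamma$. This gives $\omega(r)\le CS_j\min(1,B_{j+1}r)^\gamma$. Since $\omega(r)\ge r$, it follows that
\[
\mu_y(U)\le C^j\,r\,\omega(r)^{-1/\gamma}\le C^j\,r^{1-2\eps}/\omega(r).
\]
Finally, $j=o(\log B_j)$ and $r<1/B_j$, so $C^j\le r^{-\eps}$ for small $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\rm\ref{thm:level} \it and of Theorem~\rm\ref{thm:main}(A)]
Proposition~\ref{prop:level} and Lemmas~\ref{lem:mass} and~\ref{lem:formula} give the lower bound in Theorem~\ref{thm:level}. The graphs of $f$ and $f-\varphi$ are bi-Lipschitz equivalent, so Lemma~\ref{lem:slice} and Proposition~\ref{prop:upper} give equality almost everywhere.

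Now choose $\varphi(x)=0$ or $\varphi(x)=x$ so that $f-\varphi$ is non-constant on $I$. Lemma~\ref{lem:slice} then shows that $\dim_H(\graph f|_I)\ge H$. Take a non-trivial interval $Y$ in Proposition~\ref{prop:level} and levels $y\in Y$ spaced $2r$ apart. Each level requires at least $cr^{3\eps-1}\omega(r)$ squares of side $r$, so $N(r)\ge cr^{3\eps-2}\omega(r)$. Thus $\overline{\dim}_B(\graph f|_I)\ge B$. Proposition~\ref{prop:upper} gives the opposite inequalities.
\end{proof}

\section{Hausdorff dimension for non-resonant frequencies}\label{sec:HD}

We now assume (B), with $g$ normalized as in Section~\ref{sec:lem}.

\begin{prop}\label{prop:HD}
There is a probability measure $\nu$ on $\graph f|_I$ such that $\nu(Q)\le Cr^{2-11\eps}/w(r)$ for every square $Q$ of small side $r$.
\end{prop}

The measure is built by passing from larger scales to smaller ones. We use one method where active indices are rare and another where they are frequent. Put
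\[
v(r)=-\log w(r),\qquad T(r)=\sum_{1/b_n<r}a_n.
\]

\begin{defn}
A \emph{step} is a pair $(r,r')$ with $0<r'<r\le1$. It \emph{starts} at $r$, and its \emph{height} is $v(r')-v(r)$. It has \emph{cost} (at most) $K\ge0$ if every closed interval $J$ of length $r$ carries a Borel probability measure $\pi_J$ such that
\begin{equation}\label{eq:cost}
\pi_J\bigl(U\cap f^{-1}(Y)\bigr)\le\frac{e^K}9\Bigl(\frac ur\Bigr)^{1-2\eps}\frac{w(r')}{w(u)}
\end{equation}
for all intervals $U,Y$ with $|U|=u\in[r',r]$ and $|Y|=w(r')$.
\end{defn}

The proof of the proposition rests on four lemmas.

\begin{lem}\label{lem:chain}
Let $\min(1,|I|)\ge t_0>t_1>\cdots$ tend to $0$, and let $(t_l,t_{l+1})$ have cost $K_l$. If
\begin{equation}\label{eq:chain}
K_0+\cdots+K_l\le9\eps\,v(t_l)+C\qquad\text{for all }l,
\end{equation}
then the conclusion of Proposition~{\rm\ref{prop:HD}} holds.
\end{lem}
\begin{proof}
Start with $J_0\subset I$ of length $t_0$. Given $J_l$, draw a point $x_l$ according to $\pi_{J_l}$. Fix a finite cover of $J_l$ by closed subintervals of length $t_{l+1}$, and let $J_{l+1}$ be the first one containing $x_l$.

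We claim that the distribution of $x_l$ satisfies \eqref{eq:cost} for the step $(t_0,t_{l+1})$ with $K=K_0+\cdots+K_l$. Assume this for $l-1$, and put $u'=\max(u,t_l)$, $u''=\min(u,t_l)$. By \eqref{eq:mod}, the event $x_l\in U\cap f^{-1}(Y)$ confines $x_{l-1}$ to an interval of length $3u'$ and $f(x_{l-1})$ to an interval of length $3w(t_l)$. Also, $U\cap J_l$ lies in an interval of length $u''$. So the probability of the event is at most
\[
e^{K_0+\cdots+K_{l-1}}\Bigl(\frac{u'}{t_0}\Bigr)^{1-2\eps}\frac{w(t_l)}{w(u')}\cdot
\frac{e^{K_l}}9\Bigl(\frac{u''}{t_l}\Bigr)^{1-2\eps}\frac{w(t_{l+1})}{w(u'')}.
\]
Since $\{u',u''\}=\{u,t_l\}$, the claim follows.

Let $x=\lim x_l$ and let $\nu$ be the distribution of $(x,f(x))$. Given a square $Q$ of small side $r$, choose $l$ with $w(t_{l+1})\le r<w(t_l)$. Then $t_{l+1}\le r$ and $x,x_l\in J_{l+1}$. So if $(x,f(x))\in Q$, then $(x_l,f(x_l))$ lies in the concentric square of side $3r$. That square is covered by at most $12r/w(t_{l+1})$ rectangles of size $r\times w(t_{l+1})$. The claim gives $\nu(Q)\le Ce^{9\eps v(t_l)}r^{2-2\eps}/w(r)$, and $e^{v(t_l)}<1/r$.
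\end{proof}

The next lemma treats the scales at which the oscillation of $f$ comes from many small terms. It is essential that the cost does not depend on $M$.

\begin{lem}\label{lem:diffuse}
There is $C_1>0$ such that for every $M>1$ the following holds for all sufficiently small $\kappa$ and $r$. If $T(r)\ge\eps w(r)/2$, $w(r)/w(r')\le M$, and $a_n\le\kappa w(r)$ whenever $r'<1/b_n<r$, then the step $(r,r')$ has cost $C_1$.
\end{lem}
\begin{proof}
In this proof $C,c$ do not depend on $M$ or $\kappa$. Put $W=w(r)$ and $W'=w(r')$. If $W'\ge\eps W/8$, normalized Lebesgue measure gives the cost $\log(72/\eps)$. So assume $W'<\eps W/8$.

Let $R=2^N$, where the integer $N\ge1/\eps$ is chosen below, independently of $M$ and $\kappa$. Cut $J$ into intervals of length $\rho=r/\lceil M^{1/\eps}\rceil$, and let $J_0$ be one of them. Put
\[
\MM=\{n:r'<1/b_n<\rho/R\},\qquad F=\sum_{n\in\MM}a_ng_n.
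\]
The terms with $1/b_n\ge r$ oscillate on $J_0$ by at most $W\rho/r\le W'$ in total. The terms with $1/b_n\le r'$ have total amplitude at most $W'$. The number of other indices outside $\MM$ is bounded in terms of $M$ and $R$, so for small $\kappa$ their total amplitude is at most $W/M\le W'$. Hence
\begin{equation}\label{eq:F}
|(f-F)(J_0)|\le3W',\qquad\eps W/4\le\sum_{n\in\MM}a_n\le W.
\end{equation}

Let $\mathbb E_k$ be the averaging operator over the dyadic subintervals of $J_0$ of generation $k$, which have length $\rho_k=2^{-k}\rho$. Put $\Delta_k=\mathbb E_{k+2N}-\mathbb E_k$ and $\xi_k=\Delta_kF$. The Lipschitz bound and \eqref{eq:corr} give
\begin{equation}\label{eq:Delta}
\|\Delta_kg_i\|_\infty\le\min\Bigl(b_i\rho_k,\frac{2R^2}{b_i\rho_k}\Bigr).
\end{equation}
Summing geometric series, we get $\sum_k\|\xi_k\|_\infty\le CW$ and $\|\xi_k\|_\infty\le C\kappa W$. Similarly, \eqref{eq:corr} gives $\|\mathbb E_kF\|_\infty\le C\kappa W$ for $k<2N$. For small $\kappa$, therefore,
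\begin{equation}\label{eq:var}
\sum_k\|\xi_k\|_\infty^2\le W'^2,\qquad\|\mathbb E_kF\|_\infty\le W'\quad(k<2N).
\end{equation}

Let $e_k$ be the minimum of $\langle|\xi_k|\rangle_Q$ over the intervals $Q$ of generation $k$. We show that $\sum_ke_k\ge cW$. For $n\in\MM$, define $k=k(n)\ge0$ by $R<b_n\rho_k\le2R$. For $Q$ of generation $k$ and $i\in\MM$, put
\[
c_{in}=\langle(\Delta_kg_i)g_n\rangle_Q=\langle g_i\,\Delta_kg_n\rangle_Q,\qquad\lambda=\min(b_i/b_n,b_n/b_i).
\]
Since $\|\Delta_kg_n-g_n\|_\infty\le3/R$, we have $|c_{in}-\langle g_ig_n\rangle_Q|\le3/R$. By \eqref{eq:Delta} and \eqref{eq:corr},
\[
|c_{in}|\le\min(2R\lambda,\lambda+4/R)\le5\sqrt\lambda\le5q^{-|i-n|/2}.
\]
Let $c_g=\int_0^1g^2$, and choose $\eta>0$ with $\sum_{j\in\Z\setminus\{0\}}\min(\eta,5q^{-|j|/2})\le c_g/4$. We fix $R$ so large that, for small $r$, we have $c_{nn}\ge c_g/2$ and $|c_{in}|\le\eta$ for $i\ne n$. The last inequality is automatic if $5\sqrt\lambda\le\eta$. Otherwise $|Q|\min(b_i,b_n)\ge R\eta^2/25$, and it follows from Lemma~\ref{lem:equi}. Now $\langle|\xi_k|\rangle_Q\ge\sum_{i\in\MM}a_ic_{in}$, so
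\[
e_{k(n)}\ge\frac{c_g}2a_n-\sum_{i\in\MM\setminus\{n\}}a_i\min(\eta,5q^{-|i-n|/2}).
\]
By \eqref{eq:F}, the sum of the right-hand sides over $n\in\MM$ is at least $c_g\eps W/16$. Each $k$ equals $k(n)$ for at most $1+\log_q2$ indices $n$, so $\sum_ke_k\ge cW$. Consequently there is a progression $\KK=\{k_1,k_1+2N,\ldots\}$, $0\le k_1<2N$, with
\[
V:=\sum_{k\in\KK}e_k\ge cW.
\]

For $\tau\in[0,1]$, define a probability measure $\pi^\tau$ on $J_0$ as follows. The intervals of generation $k_1$ get equal masses. For $k\in\KK$, the mass of each $Q$ of generation $k$ is divided among its subintervals of generation $k+2N$ according to the relative density
\[
1+\frac{\tau e_k}{2\langle|\xi_k|\rangle_Q}\bigl(\operatorname{sgn}\xi_k-\langle\operatorname{sgn}\xi_k\rangle_Q\bigr),
\]
read as $1$ if $e_k=0$. This density has mean $1$ and values in $[0,2]$. An interval of any generation $k$ thus has mass at most $2^{-k+1+k/(2N)}$, so
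\begin{equation}\label{eq:hor}
\pi^\tau(U)\le C(|U|/\rho)^{1-\eps}\qquad\text{for every interval }U.
\end{equation}

Under $\pi^\tau$, for $k\in\KK$ the conditional mean of $\xi_k$ on each interval of generation $k$ is exactly $\tau e_k/2$. So the functions $\xi_k-\tau e_k/2$, $k\in\KK$, are martingale differences. As $F=\mathbb E_{k_1}F+\sum_{k\in\KK}\xi_k$, \eqref{eq:F} and \eqref{eq:var} give
\[
\int(f-y_0-\tau V/2)^2\,d\pi^\tau\le25W'^2,
\]
where $y_0$ is any value of $f-F$ on $J_0$. Let $Y$ have length $W'$ and centre $y$. By Chebyshev's inequality,
\begin{equation}\label{eq:ver}
\int_0^1\pi^\tau(f^{-1}(Y))\,d\tau\le\int_0^1\min\Bigl(1,\frac{100W'^2}{(y-y_0-\tau V/2)^2}\Bigr)d\tau\le\frac{80W'}V\le C\frac{W'}W.
\end{equation}

Let $\pi_J$ be the average of the measures $\int_0^1\pi^\tau\,d\tau$ over all the intervals $J_0$. If $u\ge\rho$, then $U$ meets at most $3u/\rho$ of them, and \eqref{eq:ver} gives $\pi_J(U\cap f^{-1}(Y))\le C(u/r)W'/W$. If $u<\rho$, then $(u/r)^\eps\le1/M\le W'/W$, and \eqref{eq:hor} gives
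\[
\pi_J(U)\le C(u/r)^{1-\eps}\le C(u/r)^{1-2\eps}W'/W.
\]
Since $w(u)\le W$, both bounds imply \eqref{eq:cost}.
\end{proof}

Put $M=e^{C_1/\eps}$, and fix $\kappa\le\eps/2$ so small that Lemma~\ref{lem:diffuse} applies and
\begin{equation}\label{eq:kappa}
q^\gamma\frac{\eps-\kappa}{1-\eps+\kappa}\ge\frac\eps{1-\eps}.
\end{equation}
From now on, \emph{active} means $\kappa$-active, and $c_*,R_*$ come from Lemma~\ref{lem:osc}.

\begin{lem}\label{lem:gap}
There is $C_2>0$ with the following property. Let $r$ be small, $0\le r'<r$, and suppose that either
\begin{itemize}
\item[\rm(a)] $T(r)\ge\eps w(r)$ and no active $n$ satisfies $r'\le1/b_n<r$, or
\item[\rm(b)] $r=R_*/b_n$ and $r'=R_*/b_{n'}$ for consecutive active indices $n<n'$.
\end{itemize}
Then $(r,r')$ can be divided into consecutive steps, infinitely many if $r'=0$, such that for every $u\in(r',r]$ the steps starting in $[u,r]$ have total cost at most $C_2+\eps(v(u)-v(r))$.
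\end{lem}
\begin{proof}
Let $\zeta=T/w$. On each interval $(1/b_{i+1},1/b_i]$, the function $T$ is constant and $w(u)-T(u)$ is a constant multiple of $u^\gamma$. So on this interval $\zeta/(1-\zeta)$ is proportional to $u^{-\gamma}$, and in its interior
\begin{equation}\label{eq:der}
uw'(u)/w(u)=\gamma(1-\zeta(u)).
\end{equation}

(a) Let $u$ decrease from $r$ to $r'$. The function $\zeta$ increases, except for drops of size $a_i/w(1/b_i)<\kappa$ at the points $1/b_i$. Between two such points, $\zeta/(1-\zeta)$ is multiplied by at least $q^\gamma$. By \eqref{eq:kappa} and induction, $\zeta\ge\eps$ just before each drop, so $\zeta\ge\eps/2$ throughout. Divide $(r,r')$ into steps of height $\log M=C_1/\eps$, the last one possibly lower. Each has cost $C_1$ by Lemma~\ref{lem:diffuse}, which gives the assertion.

(b) Let $r^*$ be the largest $u\le1/b_n$ with $\zeta(u)\ge\eps$, or $0$ if there is none. It exists because $\zeta$ is left-continuous. By \eqref{eq:der}, $w(u)\le w(1/b_n)(b_nu)^{1-2\eps}$ on $[r^*,1/b_n]$. Also $w(u)\le w(1/b_n)\,b_nu$ for $u\ge1/b_n$. Hence
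\begin{equation}\label{eq:lip}
w(u)\le R_*w(1/b_n)(u/r)^{1-2\eps}\qquad(r^*\le u\le r).
\end{equation}
Put $r''=\max(r',r^*)$. For $|J|=r$, let $\pi_J$ be the distribution of $\min\{x\in J:f(x)=y\}$, where $y$ is uniform in $f(J)$. Lemma~\ref{lem:osc} gives $\pi_J(f^{-1}(Y))\le|Y|/(c_*w(1/b_n))$. By \eqref{eq:lip}, the step $(r,r'')$ has cost $\log(9R_*/c_*)$. If $r''>r'$, apply (a) to $(r^*,r')$.
\end{proof}

Suppose that there are infinitely many active indices $n_1<n_2<\cdots$. Fix $m$ with $(1-|\Theta|/2)^m\le\eps/4$, and put $s_p=R_*/b_{n_{mp}}$. We call $(s_p,s_{p+1})$ the $p$th \emph{block}, and denote its height by $h_p$. The \emph{indices of the block} are $n_{mp},\ldots,n_{mp+m-1}$. Each such index $n$ satisfies
\begin{equation}\label{eq:block}
1/b_n\le s_p,\qquad a_n\ge\kappa w(s_{p+1})/R_*=\kappa e^{-h_p}w(s_p)/R_*.
\end{equation}

\begin{lem}\label{lem:run}
There is $P_0\ge1$ such that for every $P\ge P_0$ there is $\Lambda(P)>0$ with the following property. For all large $p$ and all $p'>p$, the step $(s_p,s_{p'})$ has cost
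\[
\Lambda(P)+6\eps\sum_{p\le i<p'}h_i+\sum_{p\le i<p',\ h_i>P}h_i.
\]
\end{lem}
\begin{proof}
Write $r=s_p$, $r'=s_{p'}$, $h=v(r')-v(r)$ and $L=P/\eps$. Let $\Lambda_0=\Lambda_0(P)$ be large. Consider the intervals $[v(s_i),v(s_i)+L]$ with $h_i\le P$ which lie in $[v(r)+\Lambda_0,v(r')]$. Going from left to right, select each one whose interior is disjoint from those already selected. Call the selected intervals \emph{windows}, and let $l$ be their number.

An uncovered point of $[v(r)+\Lambda_0+P,v(r')-L]$ either lies in some $[v(s_i),v(s_{i+1})]$ with $h_i>P$, or lies at most $P$ to the right of a window. As $lP=\eps lL\le\eps h$, we get
\begin{equation}\label{eq:cover}
h-lL\le\Lambda_0+2L+\eps h+\sum_{p\le i<p',\ h_i>P}h_i.
\end{equation}

Let $|J|=r$. Consider a window beginning at $v(s_i)$, put $W=w(s_i)$, and let $n$ be an index of the $i$th block. Call a point $x$ \emph{$n$-good} if
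\[
\bigl|\{x':|x'-x|\le c_0/b_n,\ |f(x')-f(x)|\le2e^{-L}W\}\bigr|\le e^{-(1-2\eps)L}/b_n.
\]
By \eqref{eq:block}, $2e^{-L}W\le\delta a_n$ with $\delta=2R_*\kappa^{-1}e^{-(1-\eps)L}$, and $\delta<1/2$ if $P_0$ is large. Moreover,
\[
b_nr\ge r/s_i\ge w(r)/w(s_i)\ge e^{\Lambda_0}.
\]
So Lemma~\ref{lem:one} applies when $\Lambda_0$ and $p$ are large. By Fubini's theorem and Markov's inequality, the points of $E_n$ which are not $n$-good occupy a proportion of $J$ at most
\[
e^{(1-2\eps)L}\int_{-c_0}^{c_0}\min\Bigl(1,\frac{10\delta}{c_0|\sigma|}\Bigr)d\sigma\le CLe^{-\eps L}.
\]
Here $C$ does not depend on $P$, so this is at most $\eps/(2m)$ if $P_0$ is large.

The indicator of the complement of $\Theta$ in $\R/\Z$ has a Lipschitz majorant with values in $[0,1]$ and integral $1-|\Theta|/2$. Apply Lemma~\ref{lem:equi} to a product of $m$ copies of it. For large $\Lambda_0$ and $p$, the points lying in none of the $m$ sets $E_n$ occupy a proportion of $J$ at most $\eps/2$. Thus, for each window, all but a proportion $\eps$ of the points of $J$ are $n$-good for one of the $m$ corresponding indices.

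By Markov's inequality, at least half of the points of $J$ have this property for at least $(1-2\eps)l$ windows. By the pigeonhole principle, there are indices $k_1<\cdots<k_{l'}$ from distinct windows, with $l'\ge(1-2\eps)l$, and a Borel set $G\subset J$ with
\[
|G|\ge\tfrac12(m+1)^{-l}r,
\]
all of whose points are $k_j$-good for every $j$. Let $\pi_J$ be normalized Lebesgue measure on $G$.

Take $U,Y$ as in \eqref{eq:cost} and put $Z=G\cap U\cap f^{-1}(Y)$. Let $W_j$ be the value of $W$ for the window of $k_j$. Put $u_j=c_0/(2b_{k_j})$ for $j\le l'$, $u_{l'+1}=0$, and $Z_j=Z+[-u_j,u_j]$. For $j\le l'$ we have $w(u_j)\le W_j$, and both $w(u_{j+1})$ and $w(r')$ are at most $e^{-L}W_j$.

A maximal $u_j$-separated subset of $Z$ has at most $|Z_j|/u_j$ points. For every $x'\in Z_{j+1}$, one of these points $x$ satisfies
\[
|x'-x|\le2u_j,\qquad|f(x')-f(x)|\le w(u_{j+1})+w(r')\le2e^{-L}W_j.
\]
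Since $x$ is $k_j$-good, we conclude that
\begin{equation}\label{eq:Z}
|Z_{j+1}|\le(2/c_0)\,e^{-(1-2\eps)L}\,|Z_j|.
\end{equation}
Let $j$ be the first index with $u_j\le u$, so that $|Z_j|\le3u$. We have $w(u)\le e^{-(j-2)L}w(r)$: this is trivial for $j=1$, and follows from $w(u)\le W_{j-1}$ otherwise. Applying \eqref{eq:Z} $l'-j+1$ times, we obtain
\[
|Z|\le3u\,(2/c_0)^l\,e^{-(1-4\eps)lL}\,e^L\,\frac{w(r)}{w(u)}.
\]
We may assume $2(m+1)/c_0\le e^{P_0}\le e^{\eps L}$. Dividing by $|G|$ gives
\[
\pi_J(Z)\le6\,e^{L+h-lL+5\eps lL}\,\frac ur\,\frac{w(r')}{w(u)}.
\]
By \eqref{eq:cover}, the lemma holds with $\Lambda(P)=\Lambda_0+3L+\log54$.
\end{proof}

\begin{proof}[Proof of Proposition~\rm\ref{prop:HD}]
Suppose first that there are finitely many active indices. If $T(r)\ge\eps w(r)$ for arbitrarily small $r$, use Lemma~\ref{lem:gap}(a) with $r'=0$, and then Lemma~\ref{lem:chain}. Otherwise \eqref{eq:der} gives $w(r)\le Cr^{1-2\eps}$ for small $r$, and the lift of normalized Lebesgue measure on $I$ has the required property.

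Now suppose that there are infinitely many active indices. Put $d=\lceil1/\eps\rceil$, and choose $P_0<P_1<\cdots<P_d$ with
\[
mC_2+\Lambda(P_k)\le\eps P_{k+1}\qquad(0\le k<d).
\]
Starting from a block with a sufficiently large number, collect consecutive blocks into groups, closing each group as soon as its total height reaches $P_d$.

Consider a group of total height $h\ge P_d$. For some $k<d$, its blocks with heights in $(P_k,P_{k+1}]$ have total height at most $\eps h$. Call a block of the group \emph{tall} if its height exceeds $P_{k+1}$. The number $j$ of tall blocks satisfies $jP_{k+1}\le h$. Divide each tall block into steps by $m$ applications of Lemma~\ref{lem:gap}(b). The other blocks form at most $j+1$ runs of consecutive blocks. Treat each run as one step, using Lemma~\ref{lem:run} with $P=P_k$. The total cost of the group is at most
\[
(j+1)\bigl(mC_2+\Lambda(P_k)\bigr)+6\eps h+\eps h\le\eps(j+1)P_{k+1}+7\eps h\le9\eps h.
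\]

It remains to bound the cost of an initial part of a group. The blocks of the group other than the last have total height less than $P_d$. So $j\le P_d+1$ and the runs have total height at most $2P_d$. Hence the total cost of the runs is bounded independently of the group. If the group starts at $r$, then by Lemma~\ref{lem:gap} its steps starting in $[u,r]$ have total cost at most $C+\eps(v(u)-v(r))$. Listing the steps of all groups in order, we obtain \eqref{eq:chain}, and Lemma~\ref{lem:chain} applies.
\end{proof}

Since $w\ge\omega$ and $\eps$ is arbitrary, Proposition~\ref{prop:HD} and Lemmas~\ref{lem:mass} and~\ref{lem:formula} give $\dim_H(\graph f|_I)\ge H$. The proposition also gives $N(r)\ge cr^{11\eps-2}\omega(r)$, so $\overline{\dim}_B(\graph f|_I)\ge B$. Together with Proposition~\ref{prop:upper}, this proves Theorem~\ref{thm:main} in case (B).

\end{document}
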